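\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}

\begin{document}

\title[Pro-nilfactors are topological characteristic factors]
{A short proof that pro-nilfactors are topological characteristic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner, Huang, Shao, Weiss and Ye showed that, after an almost one to one
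modification, the maximal $\infty$-step pro-nilfactor of a minimal system is a
topological characteristic factor along $T\times T^2\times\dots\times T^d$ for
every $d$. We give a short proof of this theorem, starting from the definition of
the regionally proximal relation of higher order and using only elementary facts
about enveloping semigroups. No invariant measure, nilmanifold or multiple
recurrence theorem is needed. The same argument gives the optimal factor, of
step $d-1$.
\end{abstract}

\maketitle

\section{Introduction}

We begin by recalling the theorem and the proofs known for it. We then state the
form in which it is proved here and describe the method.

\subsection{Background}

\subsubsection{Characteristic factors}

By the work of Host and Kra \cite{HK} and of Ziegler \cite{Z}, the $L^2$ limit of
the averages $\frac1N\sum_{n<N}f_1(T^nx)\cdots f_d(T^{dn}x)$ in an ergodic system
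is governed by a $(d-1)$-step pro-nilfactor. The corresponding notion for a
homeomorphism $T$ of a compact metric space $X$ is due to Glasner \cite{G94}. Put
\[
\tau_d=T\times T^2\times\dots\times T^d,\qquad
L^d_x=\overline{\{\tau_d^n(x,\dots,x):n\in\Z\}}\subset X^d .
\]
A factor $\pi:X\to Y$ is a \emph{$d$-step topological characteristic factor} if,
for all $x$ in a dense $G_\delta$ subset of $X$, the set $L_x^d$ is
\emph{saturated} for $\pi^{(d)}=\pi\times\dots\times\pi$, that is, it is a union
of fibres of $\pi^{(d)}$.

Glasner found such factors in the PI tower of a minimal system, up to proximal
extensions. Glasner, Huang, Shao, Weiss and Ye \cite[Theorem A]{GHSWY} proved that
the maximal $\infty$-step pro-nilfactor $X_\infty$ is enough, and that almost one
to one extensions suffice. Their theorem underlies much later work on recurrence
in minimal systems; see for instance \cite{Qiu,YY}.

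\subsubsection{The known proofs}

The proof in \cite{GHSWY} is an induction on $d$ with two main inputs. One is an
abstract saturation theorem adapted from \cite{G94}. The other is the description
of the regionally proximal relations $\RP^{[k]}$ by sets of multiple recurrence
\cite[Theorem 7.2.7]{HSY}, which depends on the nilsequence decomposition of
\cite{BHK} and on a long study of generalized polynomials.

Ye and Yu \cite{YY} lowered $X_\infty$ to the $(d-1)$-step pro-nilfactor
$X_{d-1}$ by adding an ergodic argument. \'Alvarez \cite{Al1} obtained $X_{d-1}$
for finitely generated abelian groups. His proof dispenses with the abstract
saturation theorem and keeps the description by recurrence sets. For $X_\infty$,
he showed in \cite[Section 3]{Al2} that this description can be replaced by the
characterization of $\RP^{[k]}$ through cubes \cite{SY} together with the IP
Szemer\'edi theorem \cite{FK}. Each of these proofs first converts regional
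proximality into a multiple recurrence property. The proof below has no such step.

\subsection{The main result}

For $k\in\N\cup\{\infty\}$ let $X_k=X/\RP^{[k]}$ be the maximal $k$-step
pro-nilfactor of a minimal system $(X,T)$.

\begin{thmA}
Let $(X,T)$ be minimal, let $k\in\N\cup\{\infty\}$, and let $\pi:X\to X_k$ be the
factor map. There is a commutative diagram of minimal systems
\[
\begin{CD}
X @<{\varphi}<< X^*\\
@V{\pi}VV @VV{\pi^*}V\\
X_k @<{\psi}<< X_k^*
\end{CD}
\]
in which $\varphi$ and $\psi$ are almost one to one, $\pi^*$ is open, and $X_k^*$
is a $d$-step topological characteristic factor of $X^*$ for every integer $d$
with $2\le d\le k+1$. If $\pi$ is open, then $\varphi$ and $\psi$ are
isomorphisms.
\end{thmA}

The case $k=\infty$ is Theorem A of \cite{GHSWY}. The case of finite $k$ is the
refinement in \cite{YY,Al1}. What is new here is the proof. Apart from elementary
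topological dynamics, it uses only the three textbook facts (E1)--(E3) on
enveloping semigroups and the generic continuity of semicontinuous maps, all
stated in Section~\ref{s:pre}. The theorems of \cite{HKM,SY} serve only to define
$X_k$ and to justify its name.

\subsection{The main ideas of the proof}

Let $G$ be the group of the maps $T^a\times T^{a+n}\times\dots\times T^{a+dn}$ of
$X^{d+1}$, and let $N_{d+1}(X)$ be the $G$-orbit closure of a diagonal point.
Generically $L_x^d$ is a slice of $N_{d+1}(X)$, so it is the latter set that we
have to saturate. We move one coordinate at a time. For each $j$ there is an
element $S_j\in G$ which is the identity in coordinate $j$, and the $S_j$-minimal
points are dense in $N_{d+1}(X)$. Let $\bz$ be such a point, and let $\bz'$ be
obtained by replacing $z_j$ with a point that is $\RP^{[d-1]}$-related to it. Two
observations show that $\bz'\in N_{d+1}(X)$.

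\begin{enumerate}
\item \emph{The point $\bz'$ is $G$-minimal} (Lemma~\ref{l:min}). It is clearly
$S_j$-minimal, and this turns out to be enough.
\item \emph{The $G$-orbit closures of $\bz$ and $\bz'$ meet} (Lemma~\ref{l:key}).
The definition of $\RP^{[d-1]}$ provides a $d$-dimensional cube of times, and there
are exactly $d$ coordinates $i\neq j$. We realize each direction of the cube by
powers of a different $S_i$ and pass to the limit in a group inside the enveloping
semigroup. The alternating product of the vertices is then trivial in every
coordinate $i\ne j$, and it performs the required move in coordinate $j$.
\end{enumerate}

Several ingredients come from earlier work. The maps $S_j$, and the plan of moving
one coordinate of an $S_j$-minimal point, are from \cite[Lemma 4.1]{GHSWY}.
Lemma~\ref{l:min} extends Glasner's minimality theorem \cite{G94}, and its proof
builds on the semigroup proof in \cite[Proposition 1.55]{G03}. The passage from
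$N_{d+1}(X)$ to its slices is in \cite[Lemma 6.1]{GHSWY} and
\cite[Theorem 4.5]{WXY}. Enveloping semigroups have been applied to dynamical
cubes in \cite{SY,G14,CS,AD}, and taking differences across opposite faces is a
standard device for Host--Kra cube groups \cite[Appendix E]{GT}. Spending one
direction of a cube on each coordinate imitates the van der Corput argument of
ergodic theory \cite{HK}. Our contribution is to carry out this last argument
inside the enveloping semigroup of $G$ and to combine it with (1).

\subsection{The organization of the paper}

Section~\ref{s:pre} fixes notation and lists the classical facts that we use.
Section~\ref{s:tools} treats minimal points and slices of $N_{d+1}(X)$. Theorem A
is proved in Section~\ref{s:proof}, and Section~\ref{s:rem} contains two remarks.

\section{Preliminaries}\label{s:pre}

\subsection{Minimal points}

A \emph{system} $(X,T)$ is a compact metric space $(X,\rho)$ with a homeomorphism
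$T$. We use the letter $T$ for all systems, and we write
$x^{(m)}=(x,\dots,x)\in X^m$. For a factor map $\pi:X\to Y$ let
$R_\pi=\{(x,x'):\pi(x)=\pi(x')\}$. The map $\pi$ is \emph{almost one to one} if
$\pi^{-1}(\pi(x))=\{x\}$ for all $x$ in a dense $G_\delta$ subset of $X$.

Let $H$ be a group of homeomorphisms of a compact Hausdorff space $Z$. A point $z$
is \emph{$H$-minimal} if its orbit closure $\Ob(z,H)$ is a minimal set. For a
cyclic group we write a generator in place of $H$. Continuous equivariant maps
send minimal points to minimal points. A point is $T$-minimal if and only if its
return times to each neighbourhood have bounded gaps \cite[Chapter 1]{Au}. Hence,
on any compact Hausdorff space,
\begin{equation}\label{e:power}
\text{a $T^a$-minimal point with $a\neq0$ is $T$-minimal.}
\end{equation}

\subsection{The relations $\RP^{[k]}$}

Given integers $(n_i)_{i\in I}$ and $\alpha\subset I$, put
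$n_\alpha=\sum_{i\in\alpha}n_i$.

\begin{de}[\cite{HKM}]\label{d:rp}
Let $k\in\N$ and let $I$ be a set with $k$ elements. A pair $(x,y)$ belongs to
$\RP^{[k]}(X)$ if for each $\delta>0$ there are $x',y'\in X$ and integers
$(n_i)_{i\in I}$ with
\[
\rho(x',x)<\delta,\qquad \rho(y',y)<\delta,\qquad
\rho(T^{n_\alpha}x',T^{n_\alpha}y')<\delta\quad(\emptyset\ne\alpha\subset I).
\]
\end{de}

These relations decrease with $k$, and $\RP^{[\infty]}$ denotes their
intersection. For minimal $X$ they are closed invariant equivalence relations, and
$X_k=X/\RP^{[k]}$ is the maximal $k$-step pro-nilfactor \cite{HKM,SY,DDMSY}.

\subsection{Enveloping semigroups}

For $H$ and $Z$ as above, $E(Z,H)$ is the closure of $H$ in $Z^Z$ for the topology
of pointwise convergence. It is a compact semigroup on which $H$ acts by left
multiplication. We have $E(Z,H)z=\Ob(z,H)$ for $z\in Z$, and $E(Z,H)p$ is the
orbit closure of $p\in E(Z,H)$. The following facts are in
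\cite[Chapters 3 and 6]{Au}.

\begin{itemize}
\item[(E1)] Every non-empty closed subsemigroup contains an idempotent.
\item[(E2)] The minimal left ideals are exactly the $H$-minimal subsets of
$E(Z,H)$. In particular they are closed, and every left ideal contains one. If $M$
is a minimal left ideal and $z\in Z$, then $Mz$ is a minimal subset of $\Ob(z,H)$.
\item[(E3)] If $u$ is an idempotent in a minimal left ideal $M$, then $pu=p$ for
all $p\in M$, and $uE(Z,H)u=uM$ is a group with identity $u$.
\end{itemize}

\subsection{Open extensions}

For a compact metric space $X$, let $2^X$ be the space of non-empty closed subsets
with the Hausdorff metric. An upper or lower semicontinuous map from a compact
metric space to $2^X$ is continuous at the points of a dense $G_\delta$ set
\cite{Fo}. If $\pi:X\to Y$ is a factor map, then $y\mapsto\pi^{-1}(y)$ is upper
semicontinuous. We denote its set of continuity points by $Y_0$. This is an
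invariant dense $G_\delta$ set, and $Y_0=Y$ exactly when $\pi$ is open.

The next lemma is Veech's O-diagram \cite[Theorem 3.1]{Ve}. We recall the
construction because we need to know where the modification is one to one.

\begin{lem}\label{l:O}
Let $\pi:X\to Y$ be a factor map of minimal systems. There are minimal systems
$X^*,Y^*$, almost one to one factor maps $\varphi:X^*\to X$ and $\psi:Y^*\to Y$,
and an open factor map $\pi^*:X^*\to Y^*$ such that $\pi\varphi=\psi\pi^*$.
Moreover, $\psi^{-1}(y)$ and $\varphi^{-1}(x)$ are singletons whenever $y\in Y_0$
and $\pi(x)\in Y_0$.
\end{lem}

\begin{proof}
Let $Y^*$ be the closure of $\{(y,\pi^{-1}(y)):y\in Y_0\}$ in $Y\times2^X$, let
\[
X^*=\{(x,y,A):(y,A)\in Y^*,\ x\in A\},
\]
and let $\varphi,\psi,\pi^*$ be the coordinate projections. If $(y,A)\in Y^*$,
then $A\subset\pi^{-1}(y)$, with equality when $y\in Y_0$. This gives
$\pi\varphi=\psi\pi^*$ and the last assertion. The fibre of $\pi^*$ over $(y,A)$
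is $A\times\{(y,A)\}$. It varies continuously, so $\pi^*$ is open.

The $G_\delta$ set $\psi^{-1}(Y_0)$ is dense in $Y^*$, so its preimage under the
open map $\pi^*$ is a dense $G_\delta$ subset of $X^*$. Thus $\psi$ and $\varphi$
are almost one to one. A non-empty closed invariant subset of $Y^*$, or of $X^*$,
maps onto $Y$, or onto $X$, and therefore contains the dense set just described.
Hence both systems are minimal.
\end{proof}

\subsection{The system $N_{d+1}(X)$}

From now on $(X,T)$ is minimal and $d\ge2$. The coordinates of $X^{d+1}$ are
indexed by $0,1,\dots,d$. The abelian group
\[
G=\{T^a\times T^{a+n}\times\dots\times T^{a+dn}:a,n\in\Z\}
\]
contains $\sigma=T\times\dots\times T$ and the maps
\[
S_j=T^{-j}\times T^{1-j}\times\dots\times T^{d-j}\qquad(0\le j\le d).
\]
Thus $S_j$ acts as $T^{i-j}$ in coordinate $i$, and as the identity in coordinate
$j$. Put
\[
N_{d+1}(X)=\overline{\{(x,T^nx,\dots,T^{dn}x):x\in X,\ n\in\Z\}} .
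\]
By minimality, $N_{d+1}(X)=\Ob(x^{(d+1)},G)$ for every $x\in X$. A factor map
$\pi:X\to Y$ satisfies $\pi^{(d+1)}(N_{d+1}(X))=N_{d+1}(Y)$.

Write $E=E(X^{d+1},G)$. A pointwise limit of product maps is a product map, so
each $p\in E$ has the form $p=p_0\times\dots\times p_d$ with $p_i\in E(X,T)$. Each
map $p\mapsto p_i$ is a continuous homomorphism. Subscripts on elements of $E$
will always denote these coordinates.

\section{The tools used in proving Theorem A}\label{s:tools}

\subsection{Minimal points of $G$}

\begin{lem}\label{l:min}
Let $S\in\{\sigma,S_0,\dots,S_d\}$. Every $S$-minimal point of $X^{d+1}$ is
$G$-minimal.
\end{lem}

\begin{proof}
Write $S=T^{a_0}\times\dots\times T^{a_d}$, and fix $j$ such that $a_i\ne0$ for
all $i\ne j$. Let $\bz$ be $S$-minimal. By (E2) there is an $S$-minimal element
$e$ of $E(X^{d+1},S)\subset E$ with $e\bz=\bz$. For $i\ne j$, the point $e_i$ of
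$E(X,T)$ is $T^{a_i}$-minimal, hence $T$-minimal by \eqref{e:power}. So
$E(X,T)e_i$ is a minimal left ideal of $E(X,T)$ containing $e_i$.

Choose a minimal left ideal $M$ of $E$ with $M\subset Ee$. The set
$\{p_jz_j:p\in M\}$ is closed and $T$-invariant, so it equals $X$. Therefore the
closed semigroup $\{p\in M:p_jz_j=z_j\}$ is non-empty, and by (E1) it contains an
idempotent $v$. For $i\ne j$ the idempotent $v_i$ lies in $E(X,T)e_i$, so
$e_iv_i=e_i$ by (E3). Together with $v_jz_j=z_j$, this gives $ev\bz=e\bz=\bz$.
Since $ev\in M$, the point $\bz$ lies in the $G$-minimal set $M\bz$.
\end{proof}

\begin{cor}[Glasner \cite{G94}]\label{c:dense}
The set $N_{d+1}(X)$ is $G$-minimal, and for each $j$ the $S_j$-minimal points are
dense in it.
\end{cor}

\begin{proof}
A diagonal point is $\sigma$-minimal, so Lemma~\ref{l:min} gives the first claim.
The $S_j$-minimal points of $N_{d+1}(X)$ form a non-empty set, which is
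$G$-invariant because $G$ is abelian.
\end{proof}

\subsection{Slices of $N_{d+1}(X)$}

\begin{lem}\label{l:slice}
For all $x$ in a dense $G_\delta$ subset of $X$,
\[
L^d_x=\{\bw\in X^d:(x,\bw)\in N_{d+1}(X)\}.
\]
\end{lem}

\begin{proof}
The inclusion $\subset$ holds for every $x$. The map $x\mapsto L_x^d$ is lower
semicontinuous, because each map $x\mapsto\tau_d^nx^{(d)}$ is continuous. Let $x$
be one of its continuity points, and let $(x,\bw)\in N_{d+1}(X)$. Then $(x,\bw)$
is a limit of points $(x^m,\bw^m)$ with $\bw^m\in L^d_{x^m}$. Since
$L^d_{x^m}\to L^d_x$, we get $\bw\in L^d_x$.
\end{proof}

\section{Proof of Theorem A}\label{s:proof}

\subsection{Reduction to a key lemma}

The following lemma is the only place where Definition~\ref{d:rp} is used. It is
proved in Subsection~\ref{ss:key}.

\begin{lem}\label{l:key}
Suppose that $\bz,\bz'\in X^{d+1}$ agree outside coordinate $j$ and that
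$(z_j,z_j')\in\RP^{[d-1]}(X)$. Then $\Ob(\bz,G)\cap\Ob(\bz',G)\ne\emptyset$.
\end{lem}

\begin{thm}\label{t:main}
Let $\pi:X\to Y$ be a factor map of minimal systems with
$R_\pi\subset\RP^{[d-1]}(X)$, and let $\pi^*:X^*\to Y^*$ be as in
Lemma~\ref{l:O}. Then $N_{d+1}(X^*)$ is $(\pi^*)^{(d+1)}$-saturated, and $Y^*$ is
a $d$-step topological characteristic factor of $X^*$.
\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{If $y\in Y_0$, then
$(\pi^{-1}(y))^{d+1}\subset N_{d+1}(X)$.}

Diagonal points lie in $N_{d+1}(X)$, and we may change one coordinate at a time.
So let $\bz\in N_{d+1}(X)$, let $\bz'$ agree with $\bz$ outside coordinate $j$,
and suppose that $\pi(z_j)=\pi(z_j')=y$. It suffices to show that
$\bz'\in N_{d+1}(X)$.

By Corollary~\ref{c:dense} there are $S_j$-minimal points $\bz^m\in N_{d+1}(X)$
with $\bz^m\to\bz$. Since $\pi(z^m_j)\to y\in Y_0$, there are points $x^m\to z_j'$
with $\pi(x^m)=\pi(z_j^m)$. Let $\bw^m$ be $\bz^m$ with its $j$-th coordinate
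replaced by $x^m$. As $S_j$ is the identity in coordinate $j$, the point $\bw^m$
is still $S_j$-minimal. By Lemma~\ref{l:min}, $\Ob(\bw^m,G)$ is a minimal set. By
Lemma~\ref{l:key} it meets the closed invariant set $N_{d+1}(X)$, so it is
contained in that set. Hence $\bz'=\lim\bw^m\in N_{d+1}(X)$.

\medskip\noindent
\textbf{Step 2.} \emph{The set $N_{d+1}(X^*)$ is saturated.}

Let $B$ be the set of points of $(Y^*)^{d+1}$ whose whole preimage under
$(\pi^*)^{(d+1)}$ lies in $N_{d+1}(X^*)$. It is $G$-invariant. It is also closed,
since its complement is the image of $(X^*)^{d+1}\setminus N_{d+1}(X^*)$ under an
open map.

Take $\eta\in Y^*$ with $\psi(\eta)\in Y_0$, and let $\bw$ be any point over
$\eta^{(d+1)}$. By Step 1,
\[
\varphi^{(d+1)}(\bw)\in N_{d+1}(X)=\varphi^{(d+1)}(N_{d+1}(X^*)).
\]
By Lemma~\ref{l:O}, $\bw$ is the only preimage of $\varphi^{(d+1)}(\bw)$, so
$\bw\in N_{d+1}(X^*)$. Thus $B$ contains $\eta^{(d+1)}$, and hence its orbit
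closure $N_{d+1}(Y^*)$. This set is the image of $N_{d+1}(X^*)$, so
$N_{d+1}(X^*)$ is saturated.

\medskip
Finally, every slice $\{\bw:(x,\bw)\in N_{d+1}(X^*)\}$ of this saturated set is
$(\pi^*)^{(d)}$-saturated. By Lemma~\ref{l:slice}, applied to $X^*$, the slice
equals $L_x^d$ for all $x$ in a dense $G_\delta$ subset of $X^*$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Lemma~\ref{l:O} to $\pi:X\to Y=X_k$. The resulting diagram does not depend
on $d$. If $2\le d\le k+1$, then $R_\pi=\RP^{[k]}(X)\subset\RP^{[d-1]}(X)$, and
Theorem~\ref{t:main} applies. If $\pi$ is open, then $Y_0=Y$, so $\varphi$ and
$\psi$ are bijective.
\end{proof}

\subsection{Proof of Lemma~\ref{l:key}}\label{ss:key}

\begin{proof}
Write $x=z_j$ and $y=z_j'$. Fix an idempotent $u$ in a minimal left ideal of $E$.
By (E3), $\Gamma=uEu$ is a group with identity $u$. Put $o=u_jx$, so that
$u_jo=o$. We shall find $r\in\Gamma$ with
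\begin{equation}\label{e:goal}
r_i=u_i\quad\text{for all }i\ne j,\qquad r_jo=u_jy.
\end{equation}
Since $r=ru$, this gives $r_jx=r_jo=u_jy$. Hence $r\bz=u\bz'$, and this point lies
in both orbit closures.

\medskip\noindent
\textbf{Step 1.} \emph{A cube in $\Gamma$.}

Choose $l\in\{0,\dots,d\}$ with $|l-j|=1$, and let
$I=\{0,\dots,d\}\setminus\{j,l\}$. Then $|I|=d-1$. For each $\ep>0$ there are
integers $a$, $b$ and $(n_i)_{i\in I}$, with $n_i$ divisible by $j-i$, such that
\begin{equation}\label{e:rp}
\rho(T^ao,x)<\ep,\quad \rho(T^bo,y)<\ep,\quad
\rho(T^{a+n_\alpha}o,T^{b+n_\alpha}o)<\ep\quad(\emptyset\neq\alpha\subset I).
\end{equation}
Indeed, take $0<\delta<\ep$ so small that $T^t$ sends $\delta$-close points to
$\ep$-close points whenever $|t|\le d^2$, and apply Definition~\ref{d:rp}. Its
conditions on $x',y'$ are open, so we may take $x'=T^ao$ and $y'=T^bo$. Now round
each $n_i$ to a nearest multiple of $j-i$. This changes each $n_\alpha$ by at most
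$d^2$, and \eqref{e:rp} follows.

Consider the following elements of $G$:
\[
R=S_l^{\,j-l},\qquad g^\alpha=\prod_{i\in\alpha}S_i^{\,n_i/(j-i)}
\quad(\alpha\subset I).
\]
In coordinate $j$ they act as $T$ and $T^{n_\alpha}$ respectively. Let $\ep\to0$
along a net for which all the limits $P^\alpha=\lim R^ag^\alpha$ and
$Q^\alpha=\lim R^bg^\alpha$ exist in $E$. By \eqref{e:rp},
\[
P^\emptyset_jo=x,\qquad Q^\emptyset_jo=y,\qquad
P^\alpha_jo=Q^\alpha_jo\quad(\alpha\neq\emptyset).
\]
Put $p^\alpha=uP^\alpha u$ and $q^\alpha=uQ^\alpha u$. These elements of $\Gamma$
have the following properties:
\begin{itemize}
\item[(a)] $p^\emptyset_l=u_l$, and $p^\alpha_l=q^\alpha_l$ for all $\alpha$,
because $R$ is the identity in coordinate $l$;
\item[(b)] $p_i^{\alpha\cup\{i\}}=p_i^\alpha$ and
$q_i^{\alpha\cup\{i\}}=q_i^\alpha$ for $i\in I$, because $S_i$ is the identity in
coordinate $i$;
\item[(c)] $p^\emptyset_jo=o$, $q^\emptyset_jo=u_jy$, and
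$p^\alpha_jo=q^\alpha_jo$ for $\alpha\ne\emptyset$, because $u_jo=o=u_jx$.
\end{itemize}

\medskip\noindent
\textbf{Step 2.} \emph{Collapsing the cube.}

For $J\subset I$, call a family $(r^\alpha)_{\alpha\subset J}$ in $\Gamma$
\emph{good} if
\begin{itemize}
\item[(i)] $r^\alpha_i=u_i$ for all $\alpha$ and all $i\notin J\cup\{j\}$;
\item[(ii)] $r_i^{\alpha\cup\{i\}}=r_i^\alpha$ for all $\alpha$ and all $i\in J$;
\item[(iii)] $r^\emptyset_jo=u_jy$, and $r^\alpha_jo=o$ for $\alpha\ne\emptyset$.
\end{itemize}
For $J=I$ the family $r^\alpha=p^\emptyset(p^\alpha)^{-1}q^\alpha$ is good, with
inverses taken in $\Gamma$. Indeed, (i), (ii) and (iii) follow from (a), (b) and
(c) respectively.

Given a good family indexed by the subsets of $J$, and $m\in J$, put
\[
s^\alpha=r^\alpha\,\big(r^{\alpha\cup\{m\}}\big)^{-1}
\qquad(\alpha\subset J\setminus\{m\}).
\]
This family is good for $J\setminus\{m\}$. By (ii) we have $s^\alpha_m=u_m$, which
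is the one new instance of (i). The other instances of (i), and (ii), pass to
products and inverses. Property (iii) is preserved because the $j$-th coordinate
of $r^{\alpha\cup\{m\}}$ fixes $o$, and so does that of its inverse.

After $d-1$ such steps we reach $J=\emptyset$. A good family is then a single
element $r\in\Gamma$ satisfying \eqref{e:goal}.
\end{proof}

\section{Some remarks}\label{s:rem}

\subsection{Open extensions}

If $\pi:X\to Y$ is open and $R_\pi\subset\RP^{[d-1]}(X)$, then
Theorem~\ref{t:main} says that $Y$ itself is a $d$-step topological characteristic
factor of $X$. This contains \cite[Theorem 4.2]{GHSWY}. It also contains
\cite[Theorem 4.3]{GHSWY}, where $X$ is an open extension of its maximal distal
factor and $Y=X_{d-1}$, since factor maps between minimal distal systems are open.

\subsection{The order $d-1$}

The proof uses one direction of the cube for each coordinate other than $j$, and
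no direction can be spared. For irrational $\theta$, consider the minimal
$(d-1)$-step nilsystem
\[
T(t_1,\dots,t_{d-1})=(t_1+\theta,\ t_2+t_1,\ \dots,\ t_{d-1}+t_{d-2})
\]
on $X=(\mathbb R/\Z)^{d-1}$. Each coordinate of $T^nx$ is a polynomial in $n$ of
degree at most $d-1$. Hence $\sum_{i=0}^d(-1)^i\binom di z_i=0$ for all
$\bz\in N_{d+1}(X)$. So the last coordinate of a point of $L_x^d$ is determined by
$x$ and the other coordinates, and no proper factor of $X$ is a $d$-step
topological characteristic factor.

\end{document}
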